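\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Diameter bounds for Neumann eigenvalues]{A short proof of the optimal diameter bounds for Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Henrot and Michetti on the optimal upper bounds for $D(\Omega)^2\mu_k(\Omega)$ among domains whose profile function has a concave power. This theorem contains Kr\"oger's inequalities for convex domains. We cut the diameter into $k+1$ intervals, in a way that does not depend on the domain, and we put one test function on each of them. The same intervals show that the bounds are optimal. No optimization problem has to be solved, and no spectral theory of singular Sturm--Liouville operators is needed.
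\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be a \emph{domain}, by which we mean a bounded connected open set such that $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. The eigenvalues $0=\mu_0(\Omega)<\mu_1(\Omega)\leq\cdots$ of its Neumann Laplacian are given by
\begin{equation}\label{minmax}
\mu_k(\Omega)=\min_{\substack{E\subset H^1(\Omega)\\ \dim E=k+1}}\ \max_{0\neq u\in E}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}.
\end{equation}

When the volume is prescribed, the best upper bound is known for $\mu_1$ \cite{Sz,W} and for $\mu_2$ \cite{GNP,BH}. When the diameter $D(\Omega)$ is prescribed, a bound requires some assumption on the shape. For convex domains, the sharp bound for $\mu_1$ goes back to S.~Y.~Cheng \cite{C} (see also R.~Ba\~nuelos and K.~Burdzy \cite{BB}), and P.~Kr\"oger \cite{K} found the sharp bound for every $\mu_k$. A.~Henrot and M.~Michetti \cite{HM} then replaced convexity by a condition on the measure of the cross sections. A quantitative form of Kr\"oger's inequalities, which takes \cite{K,HM} as an input, was recently obtained by D.~Bucur, A.~Gentile and A.~Henrot \cite{BGH}.

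Our purpose is to give a short proof of the main theorem of \cite{HM}. To state it, we write the points of $\mathbb{R}^d$ as $(x,y)\in\mathbb{R}\times\mathbb{R}^{d-1}$.

\begin{definition}
Translate $\Omega$ so that its projection on the $x$-axis is $(0,W(\Omega))$. Its profile function is
\[
g(x)=\mathcal{H}^{d-1}(\{y:(x,y)\in\Omega\})>0,\qquad 0<x<W(\Omega).
\]
For $\alpha>0$, we write $\Omega\in\mathcal{D}^d_\alpha$ if $g^{1/\alpha}$ is concave and a diameter of $\Omega$ lies on the $x$-axis. In that case $W(\Omega)=D(\Omega)$.
\end{definition}

We denote by $j_{\nu,i}$ the $i$-th positive zero of the Bessel function $J_\nu$.

\begin{theorem}[Henrot--Michetti \cite{HM} for $\alpha\geq1$]\label{main}
Let $\alpha>0$, $k\geq1$, $\nu=\frac{\alpha-1}{2}$, and
\[
L=\begin{cases}
2j_{\nu,1}+(k-1)\pi&\text{if }\alpha<2,\\
(k+1)\pi&\text{if }\alpha=2,\\
2j_{\nu,\frac{k+1}{2}}&\text{if $\alpha>2$ and $k$ is odd},\\
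j_{\nu,\frac k2}+j_{\nu,\frac{k+2}{2}}&\text{if $\alpha>2$ and $k$ is even}.
\end{cases}
\]
Then every $\Omega\in\mathcal{D}^d_\alpha$ satisfies
\[
D(\Omega)^2\mu_k(\Omega)\leq L^2.
\]
Equality is reached in the limit by collapsing domains for which $g^{1/\alpha}$ is concave. These domains belong to $\mathcal{D}^d_\alpha$ whenever this class is not empty.
\end{theorem}

The definition of $\mathcal{D}^d_\alpha$ in \cite{HM} also asks that $D(\Omega)=1$ and that no power of $g$ larger than $1/\alpha$ be concave. The upper bound needs neither condition. Our collapsing domains satisfy the second one, and the first one after a dilation.

For a convex domain $g^{1/(d-1)}$ is concave, by the Brunn--Minkowski inequality, and for $\alpha=d-1$ our collapsing domains are convex. This gives the following special case.

\begin{corollary}[Kr\"oger \cite{K}]
The supremum of $D(\Omega)^2\mu_k(\Omega)$ over convex domains of $\mathbb{R}^d$ is the number $L^2$ corresponding to $\alpha=d-1$.
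\end{corollary}

Both \cite{K} and \cite{HM} study the $k$-th eigenvalue of the singular problem $-(gu')'=\mu gu$ on the whole diameter. According to \cite{HM}, the existence of eigenfunctions and the continuity of the eigenvalues with respect to $g$ are left implicit in \cite{K}. The proof in \cite{HM} constructs a maximizing weight, through an approximation when $\alpha>1$. It then uses optimality conditions and a nodal analysis to show that $g^{1/\alpha}$ is piecewise affine. Finally it compares the remaining candidates by means of inequalities on the spacing of Bessel zeros.

We avoid all these steps by reading the formula for $L$ as a partition of $(0,L)$ into $k+1$ intervals. We show that, for \emph{every} admissible weight, each of these \emph{fixed} intervals carries a function with Rayleigh quotient at most $1$. For the two end intervals this is one integration by parts. For the others it is one Sturm comparison for a regular equation.

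The tools are classical. Test functions with disjoint supports and the computation of Lemma \ref{end} come from Cheng \cite{C}. The reduction to the profile function and the extremal shapes come from \cite{K,HM}, and the compactness step of Section \ref{sec:sharp} follows \cite[Lemma 2.3]{HM}. As we recall it, Kr\"oger's argument also compares concave functions with affine ones by Sturm's method, and we claim no novelty for that idea. (We did not have the text of \cite{K} at hand; our account of it rests on \cite{HM,BGH} and on memory.) What we add is the use of one fixed partition for both the inequality and its optimality, together with the reflection in Lemma \ref{inner}, which makes this possible for even $k$.

Section \ref{sec:cells} defines the partition and reduces the upper bound to a statement on each interval, which is proved in Section \ref{sec:test}. Section \ref{sec:sharp} treats the collapsing domains. No result of \cite{K} or \cite{HM} is used.

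\section{Reduction of $\mu_k(\Omega)$ to $k+1$ intervals}\label{sec:cells}

In this section we describe the partition and explain how it bounds $\mu_k(\Omega)$. Put $z_0=0$ and $z_i=j_{\nu,i}$ for $i\geq1$, and let
\[
(m,l,n)=\begin{cases}
(1,\ k-1,\ 1)&\text{if }\alpha\leq2,\\
\big(\lceil\frac{k+1}{2}\rceil,\ 0,\ \lfloor\frac{k+1}{2}\rfloor\big)&\text{if }\alpha>2.
\end{cases}
\]
Since $j_{1/2,1}=\pi$, we have in all cases
\[
L=z_m+l\pi+z_n,\qquad m+l+n=k+1,\qquad m-1\leq n\leq m.
\]
Thus $k$ points, the \emph{nodes}, cut $(0,L)$ into the following $k+1$ \emph{cells}:
\begin{itemize}
\item the left cells $(z_{i-1},z_i)$, $1\leq i\leq m$;
\item the middle cells $(z_m+(i-1)\pi,\ z_m+i\pi)$, $1\leq i\leq l$;
\item the right cells $(L-z_i,\ L-z_{i-1})$, $1\leq i\leq n$.
\end{itemize}

\begin{proposition}\label{cells}
Let $h$ be positive and concave on $(0,L)$, and let $g=h^\alpha$. For every cell $I$ there is a Lipschitz function $u\not\equiv0$ on $[0,L]$, vanishing outside $\overline I$, such that
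\begin{equation}\label{test}
\int_0^Lg\,(u')^2\,dx\leq\int_0^Lg\,u^2\,dx.
\end{equation}
\end{proposition}

The proof is given in the next section. The upper bound follows at once.

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Let $\Omega$ be any domain such that $g^{1/\alpha}$ is concave, and dilate it so that $W(\Omega)=L$. Regard the $k+1$ functions of Proposition \ref{cells} as elements of $H^1(\Omega)$ that depend only on $x$. They live on disjoint slabs, so their span has dimension $k+1$ and \eqref{test} holds on the whole span. By Fubini's theorem, \eqref{test} says that $\int_\Omega|\nabla u|^2\leq\int_\Omega u^2$. Hence $\mu_k(\Omega)\leq1$ by \eqref{minmax}. In scale invariant form,
\begin{equation}\label{width}
W(\Omega)^2\mu_k(\Omega)\leq L^2.
\end{equation}
If $\Omega\in\mathcal{D}^d_\alpha$, then $W(\Omega)=D(\Omega)$.
\end{proof}

\section{Test functions for the weight $h^\alpha$}\label{sec:test}

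In this section we prove Proposition \ref{cells}. Throughout, $h$ is positive and concave on $(0,L)$, so $g=h^\alpha$ is bounded and locally Lipschitz. Set
\[
\phi(x)=x^{-\nu}J_\nu(x),\qquad \psi(x)=\sqrt x\,J_\nu(x),\qquad \kappa=\nu^2-\frac14=\frac\alpha2\Big(\frac\alpha2-1\Big).
\]
Bessel's equation takes the two forms
\begin{equation}\label{bessel}
\phi''+\frac\alpha x\,\phi'+\phi=0,\qquad \psi''+\Big(1-\frac{\kappa}{x^2}\Big)\psi=0.
\end{equation}
The function $\phi$ is smooth up to $0$, with $\phi(0)>0$ and $\phi'(0)=0$. We begin with the first cell.

\begin{lemma}\label{end}
The function equal to $\phi$ on $[0,z_1]$ and to $0$ on $[z_1,L]$ satisfies \eqref{test}.
\end{lemma}

\begin{proof}
On $(0,z_1)$ we have $\phi>0$, and $\phi'<0$ because $(x^\alpha\phi')'=-x^\alpha\phi$. Since $h$ is concave and positive, $h'/h\leq1/x$. Hence, almost everywhere on $(0,z_1)$,
\[
(g\phi\phi')'=g\big((\phi')^2-\phi^2\big)+\alpha g\Big(\frac{h'}{h}-\frac1x\Big)\phi\phi'\geq g\big((\phi')^2-\phi^2\big).
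\]
It remains to integrate, noting that $g\phi\phi'$ tends to $0$ at both ends.
\end{proof}

The next lemma deals with the cells that do not touch the ends of $(0,L)$.

\begin{lemma}\label{inner}
Let $0<a<b<L$, and assume one of the following:
\begin{itemize}
\item[(i)] $\alpha\leq2$ and $b-a=\pi$;
\item[(ii)] $\alpha>2$, the points $a,b$ are consecutive zeros of $J_\nu$, and $a+b\leq L$.
\end{itemize}
Then some Lipschitz function $u\not\equiv0$ vanishing outside $[a,b]$ satisfies \eqref{test}.
\end{lemma}

\begin{proof}
On $[a,b]$ the weight $g$ is positive and Lipschitz. So the linear Cauchy problem
\[
(gu')'+gu=0,\qquad u(a)=0,\quad u'(a)=1
\]
has a solution on $[a,b]$, and $u'$ is Lipschitz. If $u(t)=0$ for some $t\in(a,b]$, then $\int_a^tg((u')^2-u^2)=[guu']_a^t=0$, and we take $u$ on $[a,t]$, extended by zero. Suppose therefore that $u>0$ on $(a,b]$. We look for a contradiction.

As $gu'$ is decreasing, there is $c\in(a,b]$ such that $u'\geq0$ on $(a,c)$ and $u'\leq0$ on $(c,b)$. Let $\ell$ be a supporting line of $h$ at $c$, that is, an affine function with $\ell\geq h$ on $(0,L)$ and $\ell(c)=h(c)$. The ratio $h/\ell$ is maximal at $c$, and its superlevel sets $\{h-s\ell\geq0\}$ are intervals. So it is nondecreasing before $c$ and nonincreasing after $c$, just like $u$. Consequently $v=\ell^{\alpha/2}u$ satisfies, almost everywhere on $(a,b)$,
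\begin{equation}\label{super}
v''+\Big(1-\kappa\frac{(\ell')^2}{\ell^2}\Big)v
=\ell^{\alpha/2}\Big(u''+\alpha\frac{\ell'}{\ell}u'+u\Big)
=-\alpha\,\ell^{\alpha/2}\Big(\log\frac h\ell\Big)'u'\leq0.
\end{equation}

We now choose two functions $V$ and $w$ on $[a,b]$, using that $\ell\geq0$ on $[0,L]$.
\begin{itemize}
\item In case (i) we have $\kappa\leq0$. Take $V=0$ and $w=\sin(x-a)$.
\item In case (ii) with $\ell'\geq0$, the inequality $\ell(0)\geq0$ gives $|\ell'|/\ell\leq1/x$. Take $V=\kappa/x^2$ and $w=|\psi(x)|$.
\item In case (ii) with $\ell'<0$, the inequality $\ell(a+b)\geq0$ gives $|\ell'|/\ell\leq1/(a+b-x)$. Take the reflected pair $V=\kappa/(a+b-x)^2$ and $w=|\psi(a+b-x)|$.
\end{itemize}
In each case $V\geq\kappa(\ell'/\ell)^2$ and $w''+(1-V)w=0$. Moreover $w>0$ on $(a,b)$, $w(a)=w(b)=0$ and $w'(b)<0$. Since $v(a)=0$ and $v>0$ on $(a,b]$, inequality \eqref{super} yields the contradiction
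\[
0\geq\int_a^bw\big(v''+(1-V)v\big)\,dx=\big[wv'-w'v\big]_a^b=-w'(b)v(b)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Lemma \ref{end} covers the first left cell. Middle cells occur only for $\alpha\leq2$, and Lemma \ref{inner}(i) covers them. Left cells with $2\leq i\leq m$ occur only for $\alpha>2$, and Lemma \ref{inner}(ii) covers them because
\[
z_{i-1}+z_i\leq z_{m-1}+z_m\leq z_n+z_m=L.
\]
Finally, as $n\leq m$, replacing $h(x)$ by $h(L-x)$ turns each right cell into a left cell.
\end{proof}

\section{Optimality of the bounds for $D(\Omega)^2\mu_k(\Omega)$}\label{sec:sharp}

In this section we describe the collapsing domains and finish the proof of Theorem \ref{main}. We fix
\[
h(x)=\min\Big\{\frac{x}{z_m},\ 1,\ \frac{L-x}{z_n}\Big\},\qquad g=h^\alpha,
\]
and for $\epsilon>0$ we set
\[
\Omega_\epsilon=\big\{(x,y):0<x<L,\ |y|<\epsilon\,h(x)^{\frac{\alpha}{d-1}}\big\}.
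\]
The profile function of $\Omega_\epsilon$ is a constant multiple of $g$. As $h$ is linear near $0$, no power of $g$ larger than $1/\alpha$ is concave.

We use Rellich's theorem in the following form \cite[Theorem V.4.17]{EE}: if a bounded open set is, near each boundary point and in suitable orthonormal coordinates, the epigraph of a continuous function, then its space $H^1$ embeds compactly in $L^2$. This applies to $\Omega_\epsilon$, which has the form $\{x>C|y|^{(d-1)/\alpha}\}$ near the origin, has a similar form near the other tip, and is Lipschitz elsewhere. Thus $\Omega_\epsilon$ is a domain.

\begin{theorem}\label{sharp}
As $\epsilon\to0$ we have $D(\Omega_\epsilon)^2\mu_k(\Omega_\epsilon)\to L^2$. If $\alpha\geq\frac{d-1}{2}$, then $\Omega_\epsilon\in\mathcal{D}^d_\alpha$ for small $\epsilon$. If $\alpha<\frac{d-1}{2}$, then $\mathcal{D}^d_\alpha$ is empty.
\end{theorem}

The reason is that, for this weight, \eqref{test} cannot be strict on any cell.

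\begin{lemma}\label{lower}
Let $f\in H^1_{\mathrm{loc}}(0,L)$ vanish at the $k$ nodes, with $\int_0^Lg\,((f')^2+f^2)<\infty$. Then $\int_0^Lg\,(f')^2\geq\int_0^Lg\,f^2$.
\end{lemma}

\begin{proof}
On each cell the equation $(gU')'+gU=0$ has a solution without zeros: $\phi(x)$ on a left cell, $\sin(x-z_m)$ on a middle cell, and $\phi(L-x)$ on a right cell. With $p=U'/U$ we have $(gp)'=-g-gp^2$, which gives Jacobi's identity
\[
g\big((f')^2-f^2\big)=g\,(f'-pf)^2+(gpf^2)'.
\]
We integrate it over each cell and add the results. It suffices to check that $gpf^2\to0$ along some sequence approaching each end of the cell. At a node $z$ we have $p=O(|x-z|^{-1})$, while $f^2=o(|x-z|)$ by the Cauchy--Schwarz inequality. At $0$ we have $p=O(x)$, while $\liminf_{x\to0}xgf^2=0$ because $gf^2$ is integrable. The end $L$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Clearly $D(\Omega_\epsilon)\to L$, and $\mu_k(\Omega_\epsilon)\leq1$ by \eqref{width}. Take a sequence $\epsilon\to0$ along which $\mu_k(\Omega_\epsilon)$ has a limit $\mu$. We must show that $\mu\geq1$.

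Pull back the first $k+1$ eigenfunctions of $\Omega_\epsilon$ by $(x,y)\mapsto(x,\epsilon y)$ and normalize them. This gives an orthonormal family $u_{0,\epsilon},\dots,u_{k,\epsilon}$ in $L^2(\Omega_1)$, on whose span
\begin{equation}\label{thin}
\int_{\Omega_1}\big(|\partial_xu|^2+\epsilon^{-2}|\nabla_yu|^2\big)\leq\mu_k(\Omega_\epsilon)\int_{\Omega_1}u^2.
\end{equation}
Along a subsequence, $u_{i,\epsilon}\to f_i$ weakly in $H^1(\Omega_1)$ and strongly in $L^2(\Omega_1)$. The $f_i$ are orthonormal and $\nabla_yf_i=0$. Since the sections of $\Omega_1$ are balls, the $f_i$ are functions of $x$ alone, and they belong to $H^1_{\mathrm{loc}}(0,L)$. There are $k+1$ of them, so some combination $f\not\equiv0$ vanishes at the $k$ nodes. By \eqref{thin} and weak lower semicontinuity, $\int_0^Lg\,(f')^2\leq\mu\int_0^Lg\,f^2$. Lemma \ref{lower} now gives $\mu\geq1$.

It remains to locate the diameter. If $\alpha\geq\frac{d-1}{2}$, then $h^{2\alpha/(d-1)}\leq h\leq\min\{x,L-x\}/z_1$. The squared distance between two points $(x,y)$ and $(\tilde x,\tilde y)$ of $\Omega_\epsilon$ with $x\leq\tilde x$ is therefore at most
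\[
(\tilde x-x)^2+2|y|^2+2|\tilde y|^2\leq L(\tilde x-x)+\frac{2\epsilon^2}{z_1}(x+L-\tilde x)\leq L^2,
\]
provided that $2\epsilon^2\leq Lz_1$. So the two tips realize the diameter, and $\Omega_\epsilon\in\mathcal{D}^d_\alpha$.

Conversely, let $\Omega\in\mathcal{D}^d_\alpha$ have diameter $D$. It lies in the ball of radius $D$ centered at $(D,0)$, so its profile function is at most $Cx^{(d-1)/2}$. By concavity, the profile function is at least $cx^\alpha$ near $0$, with $c>0$. This forces $\alpha\geq\frac{d-1}{2}$.
\end{proof}

This completes the proof of Theorem \ref{main}. It also shows that \eqref{width}, where the $x$-axis need not carry a diameter, is optimal for all $\alpha>0$ and all $d\geq2$.

\begin{remark}
For a weight $\rho$ on $(0,L)$, let $\mu_k(\rho)$ be the inf-max of $\int\rho\,(u')^2/\int\rho\,u^2$ over the subspaces of $H^1(0,L)$ of dimension $k+1$. Proposition \ref{cells} gives $\mu_k(\rho)\leq1$ whenever $\rho^{1/\alpha}$ is positive and concave, and Lemma \ref{lower} gives $\mu_k(g)\geq1$ for the weight of this section. After rescaling to $(0,1)$, we thus also recover the maximum $L^2$ of the one-dimensional problem of \cite{HM}, together with a maximizer.
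\end{remark}

\end{document}
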